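\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tT}{\mathsf{T}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tN}{\mathsf{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ev}{ev}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Counting real rational curves with several tangency conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take $3d-1-k$ points and $k$ immersed curves in the real projective plane.
What is the signed number of real rational curves of degree $d$ that contain
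the points and touch all the given curves? For $k=1$ the answer is due to
Welschinger and to Lanzat and Polyak. We give the answer for all $d$ and $k$
when the regions enclosed by the given curves are disjoint. It is $2^k$ times
the Welschinger invariant times the product of the Whitney indices, corrected
by explicit contributions of cuspidal curves, reducible curves and curves with
prescribed tangents. For conics touching five curves we obtain a closed formula
without the disjointness assumption. The proofs use integration with respect to
the Euler characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}
The number of complex rational plane curves of degree $d$ through $3d-1$
generic points is given by Kontsevich's recursion \cite{KM}. The number of real
curves among them varies with the points, but Welschinger \cite{W1} showed that
a signed count does not. Put $w_C=(-1)^{m(C)}$, where $m(C)$ is the number of
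solitary real nodes of $C$. For a generic configuration of $r\ge1$ real points
and $s$ pairs of conjugate points, with $r+2s=3d-1$, the sum of $w_C$ over the
real rational curves of degree $d$ through the configuration depends only on
$d$ and $s$. We denote it by $W_{d,s}$. One has $W_{1,0}=W_{2,s}=1$,
$W_{3,0}=8$, and $W_{d,0}>0$ for all $d$ \cite{IKS}.

Much less is known when points are replaced by curves to be touched. All $3264$
conics tangent to five conics can be real \cite{RTV}, and the corresponding
question for circles is the subject of recent work \cite{BLOS,LLXY}. Signed
counts with one tangency were introduced by Welschinger \cite{W2}, for the
boundary of a surface in the real part of a real symplectic four-manifold.
Lanzat and Polyak \cite{LP} treated an arbitrary oriented immersed curve
$\Gamma\subset\RR^2$ and $3d-2$ real points. Their formula expresses the count
through $W_{d,0}$, the Whitney index of $\Gamma$, and the winding numbers of
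$\Gamma$ around finitely many points. Shustin \cite{Sh} allows several
tangencies, but at fixed points.

For several tangencies at unspecified points, the results known to us concern
degrees one and two. Signed counts of bitangent lines are classical; see
\cite{BBG} for a recent one. For conics tangent to the boundaries of five
embedded discs, Welschinger \cite{W2} (see also \cite[\S2.1.2]{W3})
constructed an isotopy invariant, studied its dependence on the isotopy class,
and found that it equals $272$ for two kinds of arrangements.

\subsection{Motivation}\label{sub:motivation}
A very small circle around a generic point should behave as twice that point:
each curve through the point can be pushed to touch the circle on either side.
This fails around special points. In the family $xy=t$, a small circle around
the node has four points of tangency instead of two. In the family of lines
through a point $p$, a circle around $p$ has none. Cusps give a third
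exception. The theorem of \cite{LP} can be read as saying that tangency to
$\Gamma$, corrected at these three kinds of points, is equivalent to
$2\ind(\Gamma)$ times a point condition.

One may hope that such corrected conditions can be multiplied. Some restriction
is needed already for $d=1$. Two circles have four common tangents if they
bound disjoint discs, two if they cross, and none if they are nested, and no
singular curves of degree one are available to explain the difference. We will
see that when the enclosed regions are disjoint, the conditions do multiply, in
every degree.

\subsection{Main results and the structure of the paper}
Our main result is Theorem \ref{thm:main}. It computes the signed number of
real rational curves of degree $d$ through $3d-1-k$ points and tangent to $k$
immersed curves with disjoint enclosed regions, for all $d$ and $k$. The points
may include conjugate pairs, and the curves lie in $\RP^2$. For $k=1$ the
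disjointness assumption is empty, and we recover the formula of \cite{LP}.
The formula involves $4^k$ types of curves. To our knowledge this shape, and
the difficulty caused by colliding conditions, were first anticipated in the
final remarks of \cite{W2}.

The second result, Theorem \ref{thm:conics}, deals with these collisions for
conics. It is a closed formula for five immersed curves that may intersect and
nest in any generic way. In particular it evaluates Welschinger's invariant on
every arrangement of five discs. We do not treat overlapping regions in degrees
$d\ge3$, and, unlike \cite{W2}, we work only in the projective plane.

We borrow from \cite{LP} the idea of studying the surface swept out by a
one-parameter family of curves. In place of intersection numbers we use
integration with respect to the Euler characteristic \cite{V,Sc}, which was
applied to real bitangents in \cite{BBG}. With many tangencies, a
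one-parameter family can degenerate in many ways, multiple covers included.
Our argument does not need a list of these degenerations: the induction
hypothesis forces all but two kinds of them to cancel.

Section \ref{sec:statement} contains the definitions, the main theorem and
examples. The proof is in Section \ref{sec:proof}. Section \ref{sec:conics}
treats conics tangent to overlapping curves.

\section{The statement of the main result. Sketch of the proof}
\label{sec:statement}

\subsection{Curves and their indices}
Let $\chi$ be the additive Euler characteristic, equal to $(-1)^n$ on an open
$n$-cell. If a function $g$ takes finitely many values and has semialgebraic
level sets, put $\int g\,d\chi=\sum_c c\,\chi(g^{-1}(c))$. Fubini's theorem
holds for this integral along any continuous semialgebraic map \cite{V,Sc}.
For such a function on a finite graph, the \emph{defect} at a point $y$ is
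\[
\delta_g(y)=g(y)-\tfrac12\sum_h g(h),
\]
where $h$ runs over the half-edges at $y$ and $g(h)$ is the value of $g$ on $h$
near $y$. Every edge has two ends, so
\begin{equation}\label{eq:defect}
\int g\,d\chi=\sum_y\delta_g(y).
\end{equation}

Let $\Gamma\subset\RP^2$ be a closed cooriented smooth immersed curve, possibly
disconnected, with only transversal double points. We always equip it with an
\emph{index function} $x\mapsto\ind_x(\Gamma)$. This is a locally constant
integer function on $\RP^2\setminus\Gamma$ which increases by $1$ when a branch
of $\Gamma$ is crossed in the direction of the coorientation. Near a point of
$\Gamma$ it is a constant plus one or two unit step functions. We extend it to
$\Gamma$ by giving each step function the value $\frac12$ on its branch. The
\emph{support} of $\Gamma$ is the closure of the set where
$\ind_x(\Gamma)\neq0$; it contains $\Gamma$. Set
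\[
\ind(\Gamma)=\int_{\RP^2}\ind_x(\Gamma)\,d\chi(x),
\]
computed with any cell decomposition adapted to $\Gamma$.

There are two basic examples. If $\Gamma$ bounds a compact surface $B$, the
indicator of $B$ is an index function, and $\ind(\Gamma)=\chi(B)$. If $\Gamma$
is an oriented curve in $\RR^2$, cooriented to the left, the winding number is
an index function, and $\ind(\Gamma)$ is the Whitney index. Indeed, both numbers
are unchanged by the oriented smoothing of a double point, and they agree for
disjoint embedded circles.

Suppose that a smooth arc has a first order tangency with $\Gamma$. Put
$\tau=+1$ if near the point of tangency the arc lies on the side of $\Gamma$
where the index is smaller, and $\tau=-1$ otherwise. This is the sign used in
\cite{W2} and \cite{LP}. Restrict the index function to the arc. Directly from
the definitions,
\begin{equation}\label{eq:tau}
\text{its defect is $0$ at a transversal crossing and $\tau/2$ at such a tangency.}
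\end{equation}

\subsection{Curves and points in general position}\label{sub:gp}
Fix $d\ge1$. The \emph{data} of our problem are:
\begin{itemize}
\item a set $\cP\subset\CP^2$ of $n=r+2s$ points, consisting of $r$ real points
and $s$ conjugate pairs;
\item a real line $\xi_p$ through each real point $p\in\cP$;
\item curves $\Gamma_1,\dots,\Gamma_k$ as above, disjoint from $\cP$, whose
supports $B_1,\dots,B_k$ are \emph{pairwise disjoint}.
\end{itemize}

Let $u\colon S\to\CP^2$ be a real stable map of genus zero and degree $d$,
without marked points, with $\RR S\ne\varnothing$; see \cite{FP} for stable
maps. A point $y\in\RR S$ with $z=u(y)\in B_i$ is called an \emph{$i$-point} if
it is of one of four types:
\begin{itemize}
\item[$(\tT)$] $u$ is an immersion at $y$ and is tangent there to $\Gamma_i$;
\item[$(\tD)$] $u$ is an immersion at $y$, $z\in\cP$, and $u$ is tangent there
to $\xi_z$;
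\item[$(\tC)$] $y$ is a smooth point of $S$ and $du(y)=0$;
\item[$(\tN)$] $y$ is a node of $S$.
\end{itemize}
We call $u$ a \emph{solution} if its image contains $\cP$ and it has an
$i$-point for every $i$. A solution is \emph{regular} if the following hold.
\begin{enumerate}
\item No component of $S$ is contracted, $u$ is generically injective, and every
component of $S$ is real. The image $C=u(S)$ has only nodes and ordinary cusps,
and none of them lies on $\cP$ or on any $\Gamma_i$.
\item For each $i$ there is exactly one $i$-point $y_i$. If it has type $\tT$,
the tangency is of first order and $z_i=u(y_i)$ is not a double point of
$\Gamma_i$.
\item All nodes of $S$ and all critical points of $u$ are among the $y_i$.
\item On a component of degree $e$, the number of points of $\cP$ plus the
number of points $y_i$ of types $\tT,\tD,\tC$ is at most $3e-1$.
\end{enumerate}
Thus a regular solution is a union of real rational curves, joined into a tree
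by the crossing points $z_i$ of type $\tN$, with cusps exactly at the points
$z_i$ of type $\tC$. When $n+k=3d-1$, the data are \emph{in general position} if
every solution is regular. The remaining data form the \emph{discriminant}.

\subsection{Signs and weights}
For a regular solution with image $C$, let $w_C=(-1)^{m(C)}$, where $m(C)$
counts the solitary nodes; cusps are not counted. The $i$-th weight is
\[
\mu_i=\begin{cases}
\tau_i & \text{if $y_i$ has type $\tT$},\\
2\ind_{z_i}(\Gamma_i) & \text{if $y_i$ has type $\tD$ or $\tC$},\\
-2\ind_{z_i}(\Gamma_i) & \text{if $y_i$ has type $\tN$},
\end{cases}
\]
where $\tau_i$ is the sign of the tangency with $\Gamma_i$. The solutions with
all $y_i$ of type $\tT$ are the irreducible nodal curves through $\cP$ that are
tangent to all the $\Gamma_i$. Their signed number is
\[
N_d(\cP;\Gamma_1,\dots,\Gamma_k)=\sum w_C\,\tau_1\cdots\tau_k .
\]
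We call the other solutions \emph{degenerate}.

\subsection{The statement of the main result}

\begin{thm}\label{thm:main}
Let $r+2s+k=3d-1$, where $r\ge1$ or $k\ge2$. The data in general position form
an open dense set. For such data there are finitely many solutions, and
\begin{equation}\label{eq:main}
N_d(\cP;\Gamma_1,\dots,\Gamma_k)
=2^k\,W_{d,s}\prod_{i=1}^k\ind(\Gamma_i)
-\sum_{\text{\rm degenerate}}w_C\,\mu_1\cdots\mu_k .
\end{equation}
The number $N_d$ is locally constant outside the discriminant.
\end{thm}

Equivalently, the sum over \emph{all} solutions
\[
I(\cP;\Gamma_1,\dots,\Gamma_k)=\sum w_C\,\mu_1\cdots\mu_k
\]
equals $2^kW_{d,s}\prod\ind(\Gamma_i)$. In particular it does not depend on the
positions of the points or on the lines $\xi_p$.

For $k=1$ and $s=0$, formula \eqref{eq:main} reads
\[
N_d=2\Bigl(W_{d,0}\ind(\Gamma)+\sum_p\iota_p\ind_p(\Gamma)\Bigr).
\]
Here $\iota_p=-w_C$ at the cusp of a cuspidal curve $C$, and $\iota_p=w_C$ at a
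crossing of the two components of a reducible curve $C$. At $p\in\cP$ we have
$\iota_p=-\sum w_C$, summed over the curves tangent to $\xi_p$ at $p$. This is
the main formula of \cite{LP}, where the last sum is further rewritten using a
relation from \cite{W1}.

\subsection{The case of conics and cubics}
For $d=2$ there are no cusps and no solitary nodes. If no point of $\cP$ lies in
a support, the degenerate solutions are the pairs of real lines through $\cP$
that touch all the curves but one, say $\Gamma_i$, and meet at a point
$z\in B_i$. Hence
\[
N_2=2^k\prod_i\ind(\Gamma_i)+2\sum\ind_z(\Gamma_i)\prod_{j\ne i}\tau_j ,
\]
with the sum over these pairs of lines.

\begin{cor}
Assume general position.
\begin{itemize}
\item[(a)] Let $k\geq2$ convex ovals bound disjoint discs that miss $\cP$, where
$|\cP|=5-k$. Then at least $2^k$ real conics through $\cP$ touch all the ovals.
\item[(b)] Let $\Gamma_1,\Gamma_2,\Gamma_3$ be oriented immersed curves in
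$\RR^2$ with disjoint supports. The signed number of circles tangent to all
three is $8\ind(\Gamma_1)\ind(\Gamma_2)\ind(\Gamma_3)$.
\end{itemize}
\end{cor}

\begin{proof}
In (a), a line tangent to a convex oval has $\tau=+1$. In (b), take for $\cP$ the
two cyclic points; all conjugate pairs are projectively equivalent, so this is
no restriction on genericity. A pair of real lines through $\cP$ contains the
line at infinity, so its node lies in no support.
\end{proof}

For $k=5$, part (a) is Welschinger's bound $32$ \cite{W2}.

Next let $d=3$ and $k=2$, with six real points outside $B_1\cup B_2$. All
degenerate solutions have $w_C=1$, and
\[
N_3=32\ind(\Gamma_1)\ind(\Gamma_2)-2(n_{\tC\tT}+n_{\tT\tC})
+2(n_{\tN\tT}+n_{\tT\tN})-4n_{\tN\tN}.
\]
Here $n_{\tC\tT}$ counts cuspidal cubics tangent to $\Gamma_2$, with weight
$\ind_{z_1}(\Gamma_1)\tau_2$, and $n_{\tN\tT}$ counts unions of a line and a
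conic in the same way. The numbers $n_{\tT\tC}$ and $n_{\tT\tN}$ are defined
symmetrically. Finally, $n_{\tN\tN}$ counts triangles through the six points
with an ordered pair of vertices $z_1,z_2$, with weight
$\ind_{z_1}(\Gamma_1)\ind_{z_2}(\Gamma_2)$.

\subsection{The idea of the proof}
We use induction on $k$. Dropping $\Gamma_k$ leaves a weighted one-parameter
family of solutions. Their real parts form a surface $\Sigma$ mapping to
$\RP^2$. We integrate the weighted pullback of the index function of $\Gamma_k$
over $\Sigma$ in two ways.

Integrating first along the curves of the family detects, by \eqref{eq:defect}
and \eqref{eq:tau}, the solutions of types $\tT$ and $\tN$. Integrating first
along the fibres of $\Sigma\to\RP^2$ produces a function $\phi$ on the plane. At
a generic point $x$ near $B_k$, the value $\phi(x)$ is the count with $\Gamma_k$
replaced by $x$, so it is constant by induction. We find its other values by
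restricting to a line through $x$. They differ from the constant only at the
points $z_k$ of the solutions of types $\tC$ and $\tD$.

\section{The proof of the main result}\label{sec:proof}

\subsection{General position}
Let $u\colon\CP^1\to\CP^2$ have degree $e$ and be birational onto its image. Let
$\cN$ be the quotient of $u^*T\CP^2$ by the line subbundle of tangent lines. Then
$\deg\cN=3e-2-\rho$, where $\rho$ is the number of zeros of $du$ with
multiplicities. A first order deformation $\dot u$ projects to a section $\nu$
of $\cN$, its \emph{normal velocity}. The first lemma is a standard use of this
section, cf.\ \cite[Chapter 3]{HM}.

\begin{lem}\label{lem:dim}
The reduced complex plane curves with rational components of degrees
$e_1,\dots,e_m$ and with $\kappa$ singular local branches form a set of
dimension at most $\sum(3e_j-1)-\kappa$. Those with a singular point other than
a node or an ordinary cusp form a set of dimension less than this bound.
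\end{lem}

\begin{proof}
Let first $m=1$, and let $V$ be an irreducible family of such curves. Near a
general point of $V$ the parametrizations vary holomorphically, and the singular
points move without changing type. There the normal velocity is injective on the
tangent space of $V$, since a vector field in its kernel would integrate to a
motion that leaves the curve unchanged. We have $\kappa\le\rho\le2e-2$, by the
Riemann--Hurwitz formula for a generic projection to a line. Hence
$\deg\cN\ge e$ and
\[
\dim V\le h^0(\cN)=3e-1-\rho\le3e-1-\kappa .
\]

Suppose that equality holds and $e\ge3$. Then all singular branches have
multiplicity two, and every section of $\cN$ is a normal velocity of $V$. These
sections take arbitrary values on any subscheme of length three. Write a
singular branch as $(\sigma^2,c\sigma^3+O(\sigma^4))$, and keep its centre at
$\sigma=0$ during the motion. If the singular point has velocity $(a,b)$, then
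$\dot u=(a,b)+O(\sigma^2)$ and
\[
\nu=b-\tfrac32ca\,\sigma+O(\sigma^2).
\]
As $\nu'(0)$ is arbitrary, $c\neq0$. So the branch is an ordinary cusp, and
$\nu(0),\nu'(0)$ determine the velocity of the singular point. At the centre of
any branch through a singular point, $\nu$ is the normal component of the
velocity of that point. Therefore two tangent smooth branches, three smooth
branches, or a cusp and a further branch through one point would impose a linear
relation on a subscheme of length at most three. This is impossible.

For $m>1$ the dimensions add. The components can be moved independently by
projective transformations. After a general such move they meet transversally,
at smooth points, and two at a time.
\end{proof}

Each component of $\Gamma_i$ is cooriented, so it lifts to a loop in
$\RR^3\setminus0$. Call the data \emph{polynomial} if these loops are
trigonometric polynomials. Fix a bound $L\ge3$ on their degrees. Then the
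polynomial data are parametrized by an open subset of a semialgebraic manifold
$\cD$. As $L$ grows they approximate any given data in the $C^\infty$ topology.

\begin{lem}\label{lem:generic}
Let $n+k=3d-1$, where $r\ge1$ or $k\ge2$. The polynomial data that are not in
general position lie in a semialgebraic subset of $\cD$ of positive codimension.
\end{lem}

\begin{proof}
Fix a reduced real curve $A$ and let the data vary. Each point of $\cP$ lying on
$A$, each line $\xi_p$ tangent to $A$ at $p$, and each $\Gamma_i$ tangent to a
real branch of $A$ imposes one real condition. These conditions are independent,
because they concern different parameters. Each of the following
\emph{accidents} imposes at least one more condition:
\begin{itemize}
\item a singular point of $A$ lies on $\cP$ or on some $\Gamma_i$;
\item a tangency with $\Gamma_i$ has higher order, or occurs at a double point
of $\Gamma_i$;
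\item there is a tangency with some $\Gamma_i$, or with some $\xi_p$ at $p$,
besides those already counted.
\end{itemize}
For the curves $\Gamma_i$ this holds because the $2$-jets of the loops at two
distinct parameter values can be prescribed arbitrarily.

Now let $u$ be a solution, and choose an $i$-point $y_i$ for each $i$. Their
images are distinct, since the $B_i$ are disjoint. Let $A=u(S)$ have $\kappa$
singular branches and components of degrees $e_1,\dots,e_m$, covered
$m_1,\dots,m_m$ times, so that $d=\sum e_jm_j$. Let $v\ge m$ be the number of
noncontracted components of $S$. Define three more numbers:
\begin{itemize}
\item $a$ counts the $y_i$ that are nodes or lie on contracted components;
\item $b$ counts the other $y_i$ at which a component of $S$ is ramified over
the normalization of its image;
\item $c$ is $n$ plus the number of $y_i$ of types $\tT$ and $\tD$.
\end{itemize}
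Every remaining $y_i$ is the centre of a singular branch, so
$a+b+c+\kappa\ge3d-1$. The curve $S$ is a tree, and by stability each maximal
connected union of contracted components meets at least three other components.
Hence $a\le v-1$, with equality only if nothing is contracted and every node is
among the $y_i$. By Riemann--Hurwitz, $b\le2\sum m_j-2v$.

The real points of a complex constructible set have real dimension at most its
complex dimension. By Lemma \ref{lem:dim}, the pairs consisting of a curve $A$
and data, with given discrete invariants, therefore lie in a semialgebraic set
whose dimension exceeds $\dim\cD$ by at most
\begin{align*}
\sum(3e_j-1)-\kappa-c&\le\sum(3e_j-1)+a+b-(3d-1)\\
&\le-\sum(3e_j-2)(m_j-1)-(v-m)\le0 .
\end{align*}
There are finitely many discrete invariants. So for data outside a subset of
positive codimension, all these inequalities are equalities, no accident occurs,
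and $A$ has only nodes and ordinary cusps. Equality gives $m_j=1$, $b=0$ and
$a=v-1$, and shows that every singular branch is centred at some $y_i$. This
proves conditions (1)--(3) of Subsection \ref{sub:gp}, except that the
components are real.

All nodes of $S$ are real. If conjugation exchanged the two branches at a node,
this node would be the only real point of the tree $S$. That is impossible for
$k\ge2$. It is also impossible for $r\ge1$, since the unique preimage of a real
point of $\cP$ is a smooth real point of $S$. So all components are real.
Finally, the same dimension count, applied to one component, gives (4).
\end{proof}

For a regular solution, let $\cN_j$ be the bundle $\cN$ of the $j$-th component.
Let $Z_j$ be the divisor on this component formed by the preimages of $\cP$ and
by the points $y_i$ of types $\tT$ and $\tD$. A point of type $\tD$ thus occurs
twice.

\begin{lem}\label{lem:local}
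Let $u$ be a regular solution, with $n+k\le3d-1$. The real stable maps near $u$
form a manifold of dimension $3d-1$. The solutions near $u$ are regular and have
the same weights and the same sign $w_C$. They are the common zeros of $n+k$
functions with independent differentials. The normal velocity identifies the
tangent space of the set of solutions with the real part of
$\bigoplus_jH^0(\cN_j(-Z_j))$.
\end{lem}

\begin{proof}
The map $u$ has no automorphisms. So near $u$ the moduli space is smooth of
dimension $3d-1$ and carries a universal curve, and the smoothing parameters of
the nodes are part of a coordinate system \cite{FP}.

To $p\in\cP$ we assign the deviation from $p$ of the branch passing near $p$; a
conjugate pair gives two real functions. To $y_i$ we assign a function $h_i$
according to its type:
\begin{itemize}
\item[$(\tT)$] the critical value, near $y_i$, of a local equation of $\Gamma_i$
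restricted to the curve;
\item[$(\tD)$] the slope of the branch at $z_i$ relative to $\xi_{z_i}$;
\item[$(\tN)$] the smoothing parameter of the node;
\item[$(\tC)$] the value of $u_2'$ at the zero of $u_1'$, in coordinates in
which the cusp is $(u_1,u_2)=(\sigma^2,\sigma^3+O(\sigma^4))$.
\end{itemize}
A limit of $i$-points is an $i$-point. So the $i$-points of a map close to $u$
are close to $y_i$, and by (1) and (2) they have the same type. Hence the nearby
solutions are exactly the common zeros of our functions. They are regular, and
their nodes and weights persist.

Consider a tangent vector annihilated by all the differentials. It smooths no
node, so it is determined by deformations of the separate components, which
cross transversally. The point conditions and those of types $\tT$ and $\tD$ say
that the normal velocities lie in $H^0(\cN_j(-Z_j))$. Suppose that these
velocities vanish. Then $\dot u$ is a multiple of $u'$, possibly with simple
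poles at the cusps. Near a cusp write $\dot u=\lambda(\sigma)u'(\sigma)/\sigma$.
Then
\begin{equation}\label{eq:lambda}
dh_i(\dot u)=\dot u_2'(0)=3\lambda(0).
\end{equation}
So there are no poles, and $\dot u$ is a reparametrization. Thus the common
kernel of the differentials injects into the real part of
$\bigoplus H^0(\cN_j(-Z_j))$.

Let there be $m$ components, the $j$-th having $\kappa_j$ cusps. There are $m-1$
points of type $\tN$. By (4), the dimension of this space is
\[
\sum_j(3e_j-1-\kappa_j-\deg Z_j)=3d-m-(n+k-m+1)=3d-1-n-k .
\]
So the differentials are independent and the injection is onto.
\end{proof}

The space of real stable maps is compact, and being a solution is a closed
condition, also when the data vary. Lemma \ref{lem:local} and the implicit
function theorem now show that general position is an open condition, that it
implies finiteness of the set of solutions, and that $I$ and $N_d$ are locally
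constant. Density follows from Lemma \ref{lem:generic}. It remains to prove that
$I=2^kW_{d,s}\prod\ind(\Gamma_i)$, and in doing so we may perturb the data.

\subsection{Construction of $\cF$, $\Sigma$ and $\phi$}
For $k=0$ the formula is Welschinger's theorem. Let $k\ge1$ and assume the
formula for $k-1$ curves. Write
\[
f(x)=\ind_x(\Gamma_k),\qquad B=B_k,\qquad
W'=2^{k-1}W_{d,s}\prod_{i<k}\ind(\Gamma_i).
\]
Let $U$ be a neighbourhood of $B$ disjoint from the other supports.

Take generic polynomial data. By Lemma \ref{lem:generic} we may assume that there
is a semialgebraic set $E\supset\cP\cap U$, of dimension at most one, such that
the data $(\cP\cup\{x\};\Gamma_1,\dots,\Gamma_{k-1})$ are in general position for
all $x\in U\setminus E$. The line through $x$ and the lines $\xi_p$ with
$p\in B$ play no role in this property. Turning the latter slightly, we may
assume that each of them meets $E$ in a finite set.

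Let $\cF$ be the set of regular solutions for the truncated data
$(\cP;\Gamma_1,\dots,\Gamma_{k-1})$. By Lemma \ref{lem:local} it is a
one-dimensional manifold, on which
\[
\mu=w_C\,\mu_1\cdots\mu_{k-1}
\]
is locally constant. It is semialgebraic, so it consists of finitely many
circles and open intervals.

We call the solutions for the original data \emph{full}, and define $\mu(u)$ for
them by the same formula. The \emph{type} of a full solution is the type of
$y_k$, and we write $z=z_k$. Full solutions of types $\tT$ and $\tD$ belong to
$\cF$.

\begin{lem}\label{lem:models}
A full solution $u$ of type $\tN$ or $\tC$ is the limit of exactly two ends of
$\cF$. Together with $u$ they form a smooth family $u_t$, with $u_0=u$.
\begin{itemize}
\item[(a)] In type $\tN$ both ends have weight $\mu(u)$. The total space of the
family is smooth at the node, and its map to the plane is a local diffeomorphism
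there.
\item[(b)] In type $\tC$, let $\ell$ be a line through $z$ other than the
tangent of the cusp. In suitable coordinates with second axis $\ell$, and after
rescaling $t$,
\[
u_t(\sigma)=(\sigma^2+2t+\cdots,\ \sigma^3+3\sigma t+\cdots).
\]
The dots are terms of higher degree, where $\deg\sigma=1$ and $\deg t=2$. The
weight is $\mu(u)$ for $t<0$ and $-\mu(u)$ for $t>0$.
\end{itemize}
\end{lem}

\begin{proof}
The $3d-1$ functions of Lemma \ref{lem:local} are coordinates near $u$. The
solutions for the truncated data form the axis on which only $t=h_k$ varies, and
they are regular for $t\ne0$.

(a) Near the node the total space is $\{\alpha\beta=t\}$, with coordinates
$\alpha,\beta$. The images of $\partial_\alpha$ and $\partial_\beta$ are tangent
to the two transversal branches of $C$. Smoothing this crossing does not change
the number of solitary nodes.

(b) Let $\dot u$ be the velocity of the family at $t=0$. Its normal velocity lies
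in $\bigoplus H^0(\cN_j(-Z_j))$, which is zero by Lemma \ref{lem:local}. So
$\dot u=\lambda(\sigma)u'(\sigma)/\sigma$, and $\lambda(0)\ne0$ by
\eqref{eq:lambda}. Rescaling $t$ to make $\lambda(0)=1$ gives the expansion. For
$t\neq0$ the cusp becomes a node with parameters
$\sigma=\pm\sqrt{-3t}+\cdots$. It is a crossing for $t<0$ and is solitary for
$t>0$.
\end{proof}

Compactify $\cF$ by adding a point to each end, except that two ends as in Lemma
\ref{lem:models} share one point. Call the result $\overline\cF$. By stable
reduction, after a reparametrization near the added points, the family of real
stable maps extends over $\overline\cF$. Its members are solutions for the
truncated data, possibly not regular. However, any member with a $k$-point is a
full solution, and so is regular. This is all that we need to know about the
added members.

Extend $\mu$ to a function $\omega$ on $\overline\cF$: at an added point, take
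half the sum of the values on the adjacent ends. Then $\omega$ has zero defect
everywhere. At a full solution $u$ we have $\omega(u)=\mu(u)$, except in type
$\tC$, where $\omega(u)=0$.

Let $\Sigma$ be the union of the real parts $\RR S$ over $\overline\cF$. It is a
compact semialgebraic set with an evaluation map $\ev\colon\Sigma\to\RP^2$. Pull
$\omega$ back to $\Sigma$ and put
\[
\phi(x)=\int_{\ev^{-1}(x)}\omega\,d\chi .
\]
By Fubini's theorem,
\begin{equation}\label{eq:fubini}
\int_\Sigma\omega\cdot(f\circ\ev)\,d\chi=\int_{\RP^2}f\phi\,d\chi .
\end{equation}

\subsection{Two ways to calculate the integral}
Below, a sum indexed by a type runs over the full solutions of that type.

\begin{prop}\label{prop:first}
The left side of \eqref{eq:fubini} equals
\[
\tfrac12\sum_{\tT}\mu(u)\tau_k-\sum_{\tN}\mu(u)f(z).
\]
\end{prop}

\begin{proof}
For $u\in\overline\cF$, compute $\int_{\RR S}f\circ u\,d\chi$ by
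\eqref{eq:defect}. Points that do not lie over $B$ have zero defect. At a point
over $B$ which is not a $k$-point, $u$ is an immersion transversal to $\Gamma_k$,
so the defect is zero by \eqref{eq:tau}. At a $k$-point of type $\tT$ the defect
is $\tau_k/2$. At the other $k$-points $f\circ u$ is locally constant. The defect
is then zero in types $\tD$ and $\tC$, where there are two half-edges, and is
$-f(z)$ in type $\tN$, where there are four. Multiply by $\omega$ and integrate
over $\overline\cF$.
\end{proof}

\begin{prop}\label{prop:second}
For every $x\in B$,
\[
\phi(x)=W'-\sum\mu(u),
\]
where the sum is over the full solutions of types $\tC$ and $\tD$ with $z=x$.
\end{prop}

\begin{proof}
\emph{Generic points.} Let $x\in U\setminus E$. A member of $\overline\cF$ passing
through $x$ is a solution for $(\cP\cup\{x\};\Gamma_1,\dots,\Gamma_{k-1})$, hence
is regular. It therefore belongs to $\cF$ and has exactly one point over $x$,
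which is real. Conversely, every solution for these data belongs to $\cF$. By the
induction hypothesis,
\begin{equation}\label{eq:generic}
\phi(x)=I(\cP\cup\{x\};\Gamma_1,\dots,\Gamma_{k-1})=W'\qquad(x\in U\setminus E).
\end{equation}

\emph{Choice of a line.} Now let $x\in B$ be arbitrary. If $x\in\cP$, put
$\ell=\xi_x$.

If $x\notin\cP$, we claim that the real branches through $x$ of the members of
$\overline\cF$ have only finitely many tangent lines. By Lemma \ref{lem:local},
for a member of $\cF$ one of the bundles $\cN_j(-Z_j)$ has degree $0$ and the
others have degree $-1$. So along a connected component of $\cF$ one irreducible
component of the curve moves and the others are fixed. The normal velocity of the
moving component vanishes only on $Z_j$, which has no point over $x$. Hence $\ev$
is a local diffeomorphism at the points of moving components over $x$. These
points form a discrete semialgebraic set, so there are finitely many. The fixed
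components and the added members give finitely many further branches. This proves
the claim. Choose a line $\ell$ through $x$ that differs from all these tangent
lines and meets $E$ in a finite set.

\emph{Local contributions.} Let $G$ be the preimage under $\ev$ of a short
segment of $\ell$ centred at $x$. We describe $G$ near each point
$y\in\ev^{-1}(x)$, lying on a member $u\in\overline\cF$, and compute the defect of
$\omega|_G$ at $y$.

Suppose that $y$ is not a $k$-point. Then $u$ is an immersion at $y$, transversal
to $\ell$. Near $y$ the set $G$ is a section over $\overline\cF$. So the defect
at $y$ equals the defect of $\omega$ at $u$, which is zero. The same applies to a
$k$-point of type $\tT$.

In type $\tN$, Lemma \ref{lem:models}(a) shows that $G$ is an arc on which
$\omega=\mu(u)$. The defect is zero.

In type $\tC$, Lemma \ref{lem:models}(b) shows that $G$ is an arc
$t=-\sigma^2/2+O(\sigma^3)$. We have $\omega(y)=0$, and both half-edges have
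weight $\mu(u)$. The defect is $-\mu(u)$.

In type $\tD$, use $t=h_k$ as a parameter on $\cF$, and take $\ell$ as the first
axis. Near $y$ the curves are graphs of functions $g(\sigma,t)$ with $g(0,t)=0$
and $\partial_\sigma g(0,t)=t$. So $G$ is given by $\sigma\,(t+O(\sigma))=0$, and
has four half-edges at $y$. The defect is $\mu(u)-2\mu(u)=-\mu(u)$.

\emph{Summation.} Since $\ev$ is proper, these descriptions show that $G$ is a
finite graph. Shorten the segment and subdivide $G$ so that $\omega$ is constant
on open edges, and each open edge either lies over $x$ or maps homeomorphically
onto one of the two open halves of the segment. An edge of the first kind has
both ends over $x$, and an edge of the second kind has one. For points $x_+,x_-$
in the two open halves it follows that
\[
\phi(x)-\tfrac12\bigl(\phi(x_+)+\phi(x_-)\bigr)
=\sum_{y\in\ev^{-1}(x)}\delta_{\omega|_G}(y).
\]
We can take $x_\pm\in U\setminus E$. Then $\phi(x_\pm)=W'$ by \eqref{eq:generic},
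and the proposition follows.
\end{proof}

Since $f$ vanishes outside $B$, formula \eqref{eq:fubini} and the two
propositions give
\[
\tfrac12\sum_{\tT}\mu(u)\tau_k-\sum_{\tN}\mu(u)f(z)
=W'\ind(\Gamma_k)-\sum_{\tC,\tD}\mu(u)f(z).
\]
Multiplied by $2$, this says that
$I(\cP;\Gamma_1,\dots,\Gamma_k)=2W'\ind(\Gamma_k)$. Theorem \ref{thm:main} is
proved.\qed

\section{Conics tangent to overlapping curves}\label{sec:conics}

Let $\Gamma_1,\dots,\Gamma_5$ be semialgebraic immersed curves with index
functions. We now make no assumption on their supports. For a nonempty subset
$b\subset\{1,\dots,5\}$ put
\[
\chi_b=\int_{\RP^2}\prod_{i\in b}\ind_x(\Gamma_i)\,d\chi(x).
\]
These numbers are read off from the picture of the five curves. For example, if
two ovals bound discs, then $\chi_{\{i,j\}}$ is $0$ when the discs are disjoint,
$\frac12$ when they meet in a lens, and $1$ when they are nested.

Call a line \emph{special} for $b$ if it is tangent to some $\Gamma_i$ with
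$i\in b$, or contains a point of $\Gamma_i\cap\Gamma_j$ with distinct
$i,j\in b$. We assume that:
\begin{itemize}
\item[(i)] the union of the five curves has only transversal double points;
\item[(ii)] no line is special for three pairwise disjoint subsets;
\item[(iii)] only finitely many smooth conics touch all five curves, and only
finitely many lines touch any two of them; each of these conics and lines has
exactly one tangency, of first order, with each curve concerned.
\end{itemize}
These conditions hold for generic trigonometric curves, by the count of
conditions in Lemma \ref{lem:generic}. They also hold for the ovals of five
generic real conics.

Let $N=\sum\tau_1\cdots\tau_5$, summed over the smooth real conics tangent to all
five curves. Let
\[
R=\sum\ind_z(\Gamma_i)\prod_{j\neq i}\tau_j ,
\]
summed over $i$ and over the unordered pairs of real lines in which one line
touches two of the curves $\Gamma_j$, $j\ne i$, and the other line touches the
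other two. Here $z$ is the common point of the two lines. Finally, let
$Q_\lambda$ be the sum of $\prod_b\chi_b$ over all partitions of
$\{1,\dots,5\}$ into blocks $b$ whose sizes are listed in $\lambda$.

\begin{thm}\label{thm:conics}
Under assumptions {\rm(i)--(iii)} we have $N=2R+32\,Q$, where
\[
Q=Q_{11111}-Q_{2111}+Q_{221}-Q_{32}+Q_{41}-Q_{5}.
\]
\end{thm}

\begin{proof}
Let $\eps_1,\dots,\eps_5$ be commuting variables of degree one with
$\eps_i^2=0$. We identify an element of degree five with its coefficient of
$\eps_1\cdots\eps_5$. For a point $x$ and a real line $\ell$ put
\[
F(x)=\sum_i\eps_i\ind_x(\Gamma_i),\qquad P_j=\int_{\RP^2}F^j\,d\chi,\qquad
p_j(\ell)=\int_\ell F^j\,d\chi .
\]
Thus $P_j=j!\sum_{|b|=j}\chi_b\prod_{i\in b}\eps_i$. Two distinct points lie on
one line, and the lines through one point form a circle. So Fubini's theorem
gives
\begin{equation}\label{eq:lines}
\int p_j\,d\chi(\ell)=0,\qquad\int p_ip_j\,d\chi(\ell)=P_iP_j-P_{i+j}.
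\end{equation}
By \eqref{eq:defect}, the integral of $\prod_{i\in b}\ind_x(\Gamma_i)$ over a
line vanishes unless the line is special for $b$. So by (ii),
\begin{equation}\label{eq:three}
p_ip_jp_l=0\qquad\text{for all } i,j,l\ge1 .
\end{equation}
We compute in two ways the part $J$ of degree five of
\[
\int_{\RP^5}\exp\Bigl(\int_{\RR C}F\,d\chi\Bigr)d\chi(C),
\]
where $\RP^5$ is the space of real conics and $\RR C$ is the set of real points
of $C$.

\smallskip
\emph{First calculation: by type of conic.} By \eqref{eq:tau}, the smooth conics
contribute $N/32$. Double lines contribute nothing, by \eqref{eq:three}. The
pairs of conjugate lines through a given real point form an open disc, so they
contribute $P_5/120$.

For distinct real lines $\ell,\ell'$ meeting at $z$, the inner integral is
$p_1(\ell)+p_1(\ell')-F(z)$. Over the pencil of lines through $z$, the integrals
of $1$ and of $p_1$ are $0$ and $P_1-F(z)$. Let $H(z)$ be the integral of
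$p_1^2$ over this pencil. Integrating over all ordered pairs in the pencil and
removing the diagonal, we see that pairs of real lines contribute the part of
degree five of
\[
\frac12\int_{\RP^2}e^{-F}\Bigl[\bigl(P_1-F+\tfrac12H\bigr)^2-2(P_1-F)-2H\Bigr]d\chi .
\]
The terms linear in $H$ vanish, since
$\int F^jH\,d\chi=\int p_jp_1^2\,d\chi(\ell)=0$. By \eqref{eq:tau},
$\frac18\int FH^2d\chi=R/16$. The remaining terms are
\[
-\frac1{12}\int F^3(P_1-F)^2d\chi-\frac1{24}\int F^4(P_1-F)\,d\chi .
\]
Altogether,
\begin{equation}\label{eq:J1}
J=\frac N{32}-\frac R{16}-\frac{P_1^2P_3}{12}+\frac{P_1P_4}{8}-\frac{P_5}{30}.
\end{equation}

\smallskip
\emph{Second calculation: by configurations of points.} Put $G=e^F-1$. For a
semialgebraic set $Y$, let $E_n(Y)$ be the integral of $G(x_1)\cdots G(x_n)$ over
the unordered $n$-tuples of distinct points of $Y$. Inclusion--exclusion over the
diagonals gives Newton's identity, just as for a finite set:
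\[
\sum_nv^nE_n(Y)=\exp\int_Y\log(1+vG)\,d\chi .
\]
In particular $\exp\int_{\RR C}F\,d\chi=\sum_nE_n(\RR C)$, and only $n\le5$
matters.

The conics through $n$ given points form a real projective space. Its Euler
characteristic is $1$ if the points impose an odd number of independent
conditions, and $0$ otherwise. This number of conditions is $n$, with the
following exceptions: four or five collinear points impose three, and five points
of which exactly four are collinear impose four. Therefore $J=J_1+J_2-J_3$, where
$J_1,J_2,J_3$ are the parts of degree five of
\[
\sum_{n\ \mathrm{odd}}E_n(\RP^2),\qquad\int E_4(\ell)\,d\chi(\ell),\qquad
\int E_4(\ell)\bigl(P_1-p_1(\ell)\bigr)d\chi(\ell).
\]

The first sum is $\frac12\bigl(e^{P_1}-\exp\int\log(2-e^F)\,d\chi\bigr)$, and
\[
\log(2-e^F)=-F-F^2-F^3-\tfrac{13}{12}F^4-\tfrac54F^5 .
\]
Hence
\[
J_1=\frac{P_1^5}{120}-\frac{P_1^3P_2}{12}+\frac{P_1P_2^2}4+\frac{P_1^2P_3}4
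-\frac{P_2P_3}2-\frac{13P_1P_4}{24}+\frac{5P_5}8 .
\]
Put $g_j=\int_\ell G^j\,d\chi$. By Newton's identity and \eqref{eq:three},
\begin{align*}
E_4(\ell)&=\tfrac18g_2^2+\tfrac13g_1g_3-\tfrac14g_4\\
&=\bigl(\tfrac18p_2^2+\tfrac13p_1p_3-\tfrac14p_4\bigr)
+\bigl(\tfrac5{12}p_2p_3+\tfrac12p_1p_4-\tfrac12p_5\bigr).
\end{align*}
Now \eqref{eq:lines} and \eqref{eq:three} give
\[
J_2=\frac{5P_2P_3}{12}+\frac{P_1P_4}2-\frac{11P_5}{12},\qquad
J_3=\frac{P_1P_2^2}8+\frac{P_1^2P_3}3-\frac{5P_1P_4}{24}-\frac{P_5}4 .
\]
Therefore
\[
J=\frac{P_1^5}{120}-\frac{P_1^3P_2}{12}+\frac{P_1P_2^2}8-\frac{P_1^2P_3}{12}
-\frac{P_2P_3}{12}+\frac{P_1P_4}6-\frac{P_5}{24}.
\]

Comparing with \eqref{eq:J1}, we obtain
\[
\frac{N-2R}{32}=\frac{P_1^5}{120}-\frac{P_1^3P_2}{12}+\frac{P_1P_2^2}8
-\frac{P_2P_3}{12}+\frac{P_1P_4}{24}-\frac{P_5}{120}.
\]
The six terms on the right are the six terms of $Q$, in the same order.
\end{proof}

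For disjoint supports only $Q_{11111}$ survives, in agreement with Theorem
\ref{thm:main}. For convex ovals every term of $R$ is nonnegative, and we get a
lower bound.

\begin{cor}
Five convex ovals satisfying {\rm(i)--(iii)} are touched by at least $32\,Q$
smooth real conics, where $Q$ is computed from the indicators of the five discs.
\end{cor}

For instance, if two of the discs meet in a lens and all other pairs are
disjoint, the bound is $16$.

Finally we compare with \cite{W2}. By \eqref{eq:tau} and \eqref{eq:lines}, the
signed number of common tangent lines of $\Gamma_i$ and $\Gamma_j$ is
$4(\chi_{\{i\}}\chi_{\{j\}}-\chi_{\{i,j\}})$. This formula, of Fabricius-Bjerre
type, accounts for the numbers $4,2,0$ in Subsection \ref{sub:motivation}.
Welschinger's invariant $\Gamma^B$ of five discs is $N$ minus a sum over the same
pairs of lines as in $R$, with $\ind_z(\Gamma_i)$ replaced by
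$2\ind_z(\Gamma_i)-1$. It is invariant under isotopy, so we may assume that the
boundaries are generic trigonometric curves. Theorem \ref{thm:conics} then gives,
for every arrangement,
\[
\Gamma^B=32\,Q+16\sum(1-\chi_{b})(1-\chi_{b'}),
\]
summed over the $15$ unordered pairs of disjoint two-element subsets $b,b'$. The
two cases evaluated in \cite{W2} are disjoint discs and thin discs close to five
generic lines. In both, $\chi_b=0$ whenever $|b|\ge2$, and we recover the value
$32+240=272$.

\end{document}
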